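\documentclass[a4paper,11pt]{article}
\usepackage[hmargin=26mm,top=24mm,bottom=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\DontPrintSemicolon
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{An Approximation Scheme for\\ Min-Power $k$-Connectivity in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\hub}{\operatorname{hub}}
\newcommand{\subs}{\subseteq}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}\underline{#1}\par\smallskip{\em Input:} #2\par\smallskip{\em Output:} #3\end{minipage}}\end{center}}

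\begin{document}
\maketitle

\begin{abstract}
In {\sc Euclidean Min-Power $k$-Connected Subgraph} we assign ranges to
$n$ stations in the plane so that the network survives any $k-1$ station
failures. Range $r$ requires power $r^\alpha$, and the total power is
to be minimized. For all fixed $\alpha\geq2$ and $\epsilon>0$ we give
a randomized $(1+\epsilon)$-approximation. It runs in polynomial time
for every fixed $k$, and in time $n^{O(\log^2n)}$ when $k$ is part of
the input. The previous ratio for arbitrary $k$ was $48$, from two
recent results of Belgi and Nutov on general edge costs.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Let $V$ be a set of $n$ {\bf stations} at distinct points of the plane,
and fix a path-loss exponent $\alpha\geq2$. A {\bf range assignment}
gives each station $v$ a range $r_v\geq0$, and its {\bf power} is
$\sum_vr_v^\alpha$. Stations $u,v$ are {\bf adjacent} if
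\[
 |uv|\leq\min\{r_u,r_v\}.
\]
This is the min-power model with edge costs $c(uv)=|uv|^\alpha$, the
costs that arise in wireless networks~\cite{KKKP,HIM}. We consider its
basic fault-tolerance problem. Connectivity always means vertex
connectivity.

\problem{{\sc Euclidean Min-Power $k$-Connected Subgraph}}
{A set $V$ of $n$ stations in the plane and an integer $1\leq k<n$.}
{A range assignment of minimum power whose adjacency graph is $k$-connected.}

Hajiaghayi, Immorlica, and Mirrokni~\cite{HIM} gave ratio $O(k)$.
For $k=2$, C{\u a}linescu and Wan~\cite{CW} gave ratio $4$ and
Nutov~\cite{Nutov} gave ratio $3$. Hajiaghayi et al.~\cite{HKMN} reduced
the problem to {\sc Min-Power Edge Multicover} and {\sc Min-Cost
$k$-Connected Subgraph}. Belgi and Nutov recently obtained ratio $2$ for
the first problem~\cite{BNcover} and ratio $23$ for the
second~\cite{BNconn}. Together these give ratio $2+2\cdot23=48$ for all $k$.
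These bounds hold for arbitrary edge costs, and for such costs the
factor two for multicover is optimal under the Unique Games
Conjecture~\cite{BNcover}. We know of no earlier approximation scheme
in the plane for any $k\geq2$.

\begin{theorem}\label{thm:main}
For fixed $\alpha\geq2$ and $\epsilon>0$, {\sc Euclidean Min-Power
$k$-Connected Subgraph} admits a randomized $(1+\epsilon)$-approximation
with running time $n^{O(\min\{k,\log n\}^2)}$.
\end{theorem}

The algorithm succeeds with probability at least $1/2$. Time counts
operations on real numbers, and the constant in the exponent depends
only on $\alpha$ and $\epsilon$.

\begin{corollary}
For fixed $\alpha\geq2$ the problem has a randomized polynomial-time
approximation scheme for each fixed $k$, and a randomized
quasi-polynomial-time approximation scheme for arbitrary $k$.
\end{corollary}

By Fuchs~\cite{Fuchs}, the case $k=1$ is already NP-hard in the plane
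and APX-hard in three dimensions. We leave open whether the running
time can be made polynomial for unbounded $k$.

The proof has three steps. First, after a small movement of the stations,
one unit of connectivity between locations $x$ and $y$ can be bought
for $O(|xy|^\alpha)$, whatever the value of $k$
(Lemma~\ref{lem:realize}). This lets us remove or relocate a station's
forwarding role at a price comparable to its own power. Second, we confine
these roles to a family of disks whose total weight is $O(\log n)$ times
the cost of a minimum spanning tree. A cheap contraction then leaves an
instance of width $O(\log n)$. Third, we express connectivity by a
determinant whose entries each depend on one bag of the decomposition.
For fixed $k$ this gives a dynamic program that is single-exponential
in the width. For large $k$ we group the units into bundles, which
reduces the requirement to $O(\log n)$.

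\paragraph{Related techniques.}
Czumaj and Lingas~\cite{CL} gave an approximation scheme for Euclidean
$k$-connectivity with fixed $k$ when the objective is total edge length.
For $\alpha\geq2$ a long dense chain of stations is almost free, so
crossings of a geometric dissection cannot be charged to length.
We instead follow the spanner and contraction framework of
Klein~\cite{Klein}, using the vertex version of contraction decomposition
of Marx et al.~\cite{MMNT}. We also use shifted grids~\cite{HM} and the
sampling argument of Clarkson and Shor~\cite{CS}. Our determinant rests
on the rubber-band embeddings of Linial, Lov\'asz, and
Wigderson~\cite{LLW} and their directed version~\cite{CR}. A closely
related connection between connectivity and affine rigidity appears
in~\cite{GGLT}. Evaluating determinants along a tree decomposition is
due to Bodlaender et al.~\cite{BCKN}.

\section{Relays and links}\label{sec:networks}
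Choose $0<\beta<1/10$ with $(1-3\beta)^{-2\alpha}\leq1+\epsilon/2$.
Then choose $\gamma>0$ sufficiently small, with $1/\gamma$ an integer.
Constants in $O(\cdot)$ may depend on $\alpha$ and $\beta$. Those in
$O_\gamma(\cdot)$ may also depend on $\gamma$. None depends on $k$ or $n$.

The {\bf weight} of a disk of radius $r$ is $r^\alpha$. We often use the
classical fact that any finite set in such a disk has a spanning tree
of cost $O(r^\alpha)$. To see this, visit the points in their order on a
Hilbert curve filling a square around the disk. The curve is
$1/2$-H\"older, so the squared steps sum to $O(r^2)$, and each step is at
most $2r$.

\subsection{Locations and hubs}
We first move nearby stations to a common {\bf location}. Write $d(x)$
for the distance from location $x$ to the nearest other location.

\begin{lemma}\label{lem:snap}
In polynomial time the stations can be moved to a set $P$ of locations
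with the following properties.
\begin{enumerate}
\item Multiplying all ranges by $1/(1-3\beta)$ turns a feasible
assignment for either instance into a feasible assignment for the other.
\item Each $x\in P$ has a {\bf hub} $\hub(x)\subs P$ of $O(1)$ locations
within distance $O(d(x))$ of $x$. It contains $x$ and another location,
and it holds more than $k$ stations.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho(v)$ be the original distance from $v$ to its $k$-th nearest
other station. Then $|\rho(u)-\rho(v)|\leq|uv|$. Scan the stations by
increasing $\rho$. Move $v$ to an existing location within distance
$\beta\rho(v)$ if there is one, and otherwise make $v$ a location.
Distinct locations satisfy $|xy|>\beta\max\{\rho(x),\rho(y)\}$.

An original distance $|uv|$ changes by at most $\beta(2\rho(u)+|uv|)$.
A feasible original assignment has $r_u\geq\rho(u)$, so the edges at $u$
now have length at most $(1+3\beta)r_u$. Conversely, in a feasible
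assignment for the moved instance, each neighbor $v$ of $u$ satisfies
$(1-\beta)|uv|\leq r_u+2\beta\rho(u)$. Some neighbor has
$|uv|\geq\rho(u)$, so $\rho(u)\leq r_u/(1-3\beta)$. Substitution gives
$|uv|\leq r_u/(1-3\beta)$ for all neighbors. This proves (i), which also
implies $|P|\geq2$.

For (ii), start at the station $v=x$, in the original instance. While
some station $u$ has $|uv|\leq\rho(v)$ and $\rho(u)<\rho(v)/2$, replace
$v$ by $u$. The final $v$ is within $2\rho(x)$ of $x$. The at least $k+1$
stations within $\rho(v)$ of $v$ are moved to locations within $2\rho(v)$
of $v$, each with $\rho$-value at least $\rho(v)/4$. These locations are
$\beta\rho(v)/4$ apart, so there are $O(1)$ of them. They lie within
$4\rho(x)<4d(x)/\beta$ of $x$. Add $x$ and its nearest other location.
\end{proof}

From now on we work with the moved instance and write $\OPT$ for its
optimum. Optimal ranges are distances between locations. If
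$|P|<1/\gamma$, we enumerate the number of stations with each range at
each location. So assume $|P|\geq1/\gamma$, and let $M$ be the cost of a
minimum spanning tree of $P$. Since $\sum_xd(x)^\alpha\leq2M$, we can fix
a {\bf root} $s\in P$ with $d(s)^\alpha\leq2\gamma M$.

\begin{lemma}\label{lem:lower}
$kM=O(\OPT)$.
\end{lemma}
\begin{proof}
For each station take a spanning tree of the locations within its optimal
range. These trees cost $O(\OPT)$. Given a partition of $P$ into two
nonempty sides, let $\Gamma$ be the set of stations whose trees cross it.
Suppose $|\Gamma|<k$. Every station has a neighbor outside $\Gamma$, and
this neighbor is on the same side. So both sides have stations outside
$\Gamma$, and $\Gamma$ separates them, a contradiction. The union of the
trees is therefore a $k$-edge-connected multigraph. Doubling it gives $k$
edge-disjoint spanning trees by the Nash-Williams--Tutte theorem.
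\end{proof}

\subsection{Networks}
We separate the need of a station to be connected from its ability to
forward messages. A {\bf network} consists of a range for each station, a
set of {\bf relays}, and a multiset of {\bf links}. A relay has a location
and a range, and hence a disk. Relays are adjacent to each other and to
stations by the usual rule. A link is a pair $xy$ of locations and costs
$c(xy)$. The {\bf star} at $x$ consists of links from $x$ to the rest of
$\hub(x)$, and costs $O(d(x)^\alpha)$. The power of a network counts only
the station ranges.

A {\bf cut} is a pair $(Y,\Gamma)$, where $Y\subs P\setminus\{s\}$ and
$\Gamma$ is a set of relays, such that adjacent relays outside $\Gamma$
are always on the same side of $Y$. Its {\bf value} is $|\Gamma|$ plus the
number of links leaving $Y$. It {\bf isolates} a station located in $Y$ if
every relay adjacent to that station is in $\Gamma$ or is located in $Y$.
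A network is {\bf feasible} if every cut that isolates a station has value
at least $k$. It is {\bf strongly feasible} if the same bound also holds
whenever $Y$ holds at least $k$ stations.

\begin{lemma}\label{lem:delete}
Deleting a relay and adding links that connect all locations in its disk
preserves feasibility and strong feasibility.
\end{lemma}
\begin{proof}
Take a cut $(Y,\Gamma)$ of the new network. If an added link leaves $Y$,
put the deleted relay in $\Gamma$. Otherwise this relay has no neighbor on
the other side. We obtain a cut of the old network with no larger value,
the same $Y$, and the same isolated stations.
\end{proof}

Below, {\em deleting} a relay of range $r$ always includes adding such
links, at cost $O(r^\alpha)$. A station can {\bf sponsor} a relay of range
$r$ if it lies within $2\gamma^2r$ of the relay and has range at least $r$.

\begin{lemma}\label{lem:realize}
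Consider a feasible network of power $p$ and link cost $w$ whose relays
have distinct sponsors. A feasible range assignment of power
$(1+O(\gamma))p+O(w)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
For each relay, of range $r$ say, add a tree of links on the locations
within $\gamma r$ of it. These trees cost $O(\gamma)p$. Move every relay
to its sponsor and multiply all ranges by $1+4\gamma$. To see that
feasibility is preserved, take a new cut $(Y,\Gamma)$ and add to $\Gamma$
the relays whose trees leave $Y$. Every other relay stayed on its side.
If it had range $r$ and a neighbor on the other side at distance $d$, then
$d>\gamma r$, so it moved by less than $2\gamma d$. Thus old adjacencies
across $Y$ that avoid the enlarged $\Gamma$ are still present. We have an
old cut of no larger value that isolates every station isolated by the
new cut.

Now replace each link $xy$ by {\em direct links} $x'y'$ for all distinct
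$x'\in\hub(x)$ and $y'\in\hub(y)$. They cost $O(c(xy))$, since
$d(x),d(y)\leq|xy|$. For disjoint nonempty station sets $A,B$ with no edge
between them, let $e(A,B)$ count the direct links between a location
meeting $A$ and a location meeting $B$. We claim that
\begin{equation}\label{eq:direct}
 |V\setminus(A\cup B)|+e(A,B)\geq k.
\end{equation}
Assume the first term is below $k$, so every hub meets $A\cup B$. No
location meets both $A$ and $B$. Put each location meeting one of them on
the side of that set. Put any other location on the side of a member of
its hub that meets $A\cup B$. By symmetry $s$ is on the side of $A$. Let
$Y$ be the side of $B$, and let $\Gamma$ be the relays with sponsors
outside $A\cup B$. This is a cut isolating the stations of $B$. Each link
leaving $Y$ contributes a direct link to $e(A,B)$, which
proves~\eqref{eq:direct}.

Remove the direct links one at a time. To remove $xy$, take stations $u$
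at $x$ and $v$ at $y$ of {\em least} current range, and raise both ranges
to at least $|xy|$. Suppose that~\eqref{eq:direct} then fails for $A,B$.
It must have been tight before the step, with $xy$ counted. Say $x$ meets
$A$ and $y$ meets $B$. As $u$ and $v$ are now adjacent, we may assume
$u\notin A$, and so $u\notin A\cup B$. Before the step, the range of $u$
was at most that of a station of $A$ at the same location. Hence there was
no edge between $A\cup\{u\}$ and $B$. This pair had the same direct links
and a smaller first term, contrary to~\eqref{eq:direct}.

Each step costs at most $2c(xy)$. When no direct links remain,
\eqref{eq:direct} says that the adjacency graph is $k$-connected.
\end{proof}

\section{A light family of disks}\label{sec:candidates}

\subsection{A plane spanner}
Scan the pairs of locations by increasing cost. Add $xy$ to a graph $H$
unless $H$ already has an $xy$-path of cost at most $3c(xy)$. This is the
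greedy spanner of Alth\"ofer et al.~\cite{ADDJS}.

\begin{lemma}\label{lem:spanner}
The straight-line drawing of $H$ is plane, its degrees are at most $7$,
and $c(H)\leq2M$. Moreover:
\begin{enumerate}
\item If $w$ is a point on an edge and $z\in P$, then an end of that edge
is within $|wz|$ of $w$.
\item A disk of radius $t$ meets $O(1)$ edges with length in $[t,2t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a third location $z$ is in the closed disk with diameter $xy$, then
$c(xz)+c(zy)\leq c(xy)$ and $xy$ is rejected. So $H$ is a subgraph of the
Gabriel graph and is plane. For $w$ on an edge $xy$, the disk around $w$
of radius $\min\{|wx|,|wy|\}$ lies in the disk with diameter $xy$. This
gives (i).

Suppose $xy$ is added before $xz$ and their angle is at most $45^\circ$.
Then $|yz|^2\leq|xz|^2-|xy|^2/3$, so $c(xy)+3c(yz)\leq3c(xz)$ and $xz$ is
rejected. This bounds the degrees. If two edges of length at least $t$
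have corresponding ends within $t/10$, the later one is also rejected. A
packing argument gives (ii). Finally, the greedy $3$-spanner of a planar
graph costs at most twice its minimum spanning tree~\cite{ADDJS}. The
graph $H$ is its own greedy spanner and contains a minimum spanning tree
of $P$.
\end{proof}

We use the following theorem on planar graphs~\cite{KPR,FT}. Given
$\Delta>0$, one can sample in polynomial time a partition of $H$ into
connected {\bf parts} such that any two vertices of a part are joined by
a path of $H$ of cost at most $\Delta$, and each edge $e$ joins different
parts with probability $O(c(e)/\Delta)$.

\subsection{The candidates}
Choose $i\in\{0,\ldots,1/\gamma-1\}$ uniformly and put
$\ell_j=\gamma^{-(i+j/\gamma)}$ for integer $j$. A range $r$ has
{\bf level} $j$ if $\gamma\ell_{j-1}<r\leq\gamma\ell_j$. We keep the
$O_\gamma(\log n)$ levels containing a range with
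$\gamma M/n\leq r^\alpha\leq M/\gamma$. At level $j$ write
\[
 \ell=\ell_j,\qquad \delta=\gamma^3\ell_{j-1},\qquad
 \Delta=(\gamma\delta)^\alpha.
\]
Every range $r$ of this level satisfies $\delta<\gamma^2r$.

Take a uniformly shifted grid of half-open square {\bf cells} of side
$\ell$. Divide each cell into square {\bf sites} of side $\delta$, and fix
a location $z_\sigma$ in each nonempty site $\sigma$. The {\bf block} of a
cell is its union with the eight surrounding cells. Independently, sample
a partition of $H$ with parameter $\Delta$.

A nonempty cell is {\bf dense} if the edges of $H$ with an end in its
block cost at least $\Delta$ in total. It is {\bf sparse} if it is not
dense and the locations in its block belong to at most
$K=\ell^\alpha/(\gamma\Delta)=O_\gamma(1)$ parts. These locations can be
connected in $H$ at cost $O(\ell^\alpha)$. By Markov's inequality, a given
nonempty cell is neither dense nor sparse with probability $O(\gamma)$.

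Two sparse cells have the same {\bf type} if the translation between them
matches their nonempty sites, and $z_\sigma,z_{\sigma'}$ are in the same
part for all matched sites $\sigma,\sigma'$. Select every dense cell and
one sparse cell of each type. A {\bf candidate} of level $j$ is a disk
whose center is some $z_\sigma$ in a selected cell and whose radius is a
multiple of $\delta$ in $(\gamma\ell_{j-1},2\gamma\ell_j]$. It is
{\bf wide} if its center $z$ has $d(z)\leq2\delta$.

\begin{lemma}\label{lem:weight}
The expected total weight of the candidates is $O_\gamma(M\log n)$.
\end{lemma}
\begin{proof}
Fix a level. There are $O(M/\Delta)$ dense cells, and the expected number
of parts is at most $1+O(M/\Delta)$. Each selected cell contributes weight
$O_\gamma(\Delta)$, and $\Delta=O_\gamma(M)$. It suffices to show that the
number of types is $O_\gamma(1)$ times the number of parts.

Call two parts {\em close} if both have a location in one sparse cell.
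For each close pair fix such a cell and a segment between two such
locations. By Lemma~\ref{lem:spanner}(i), every part whose drawing meets
the segment has a location in the block of the cell.

Take any $N$ parts and sample each with probability $1/K$. Keep a close
pair if its two members are the only sampled parts in its block. This has
probability at least $1/(4K^2)$. Distinct kept pairs have distinct cells,
so their segments are disjoint. Each segment avoids all other sampled
parts. Shortening the segments and contracting the parts shows that the
kept pairs form a planar graph. Its expected number of edges is at most
$3N/K$. Hence any $N$ parts span at most $12KN$ close pairs.

The graph of close pairs is therefore $24K$-degenerate, and has at most
$2^{24K}$ cliques per vertex. The parts in a sparse cell form a clique of
size at most $K$. The type is determined by this clique and a partial map
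from the $O_\gamma(1)$ sites to it.
\end{proof}

\subsection{Moving the relays}

\begin{lemma}\label{lem:structure}
There is a strongly feasible network of power $(1+O(\gamma))\OPT$ and
expected link cost $O(\gamma)\OPT$ with the following properties.
\begin{enumerate}
\item The disk of each relay is a candidate, and each candidate has at
most $k$ relays.
\item The relays have distinct sponsors, each within $2\delta$ of its relay.
\item If the candidate of a relay is not wide, some station has the same
location and range as the relay.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an optimal assignment and give each station a relay with the same
location and range. Add $k$ copies of the star at $s$, at cost
$O(\gamma kM)=O(\gamma)\OPT$. Consider a cut of value below $k$. The hub of
$s$ avoids $Y$, so some relay outside $\Gamma$ is located outside $Y$. If
$Y$ holds $k$ stations, or if a station is isolated, then some relay
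outside $\Gamma$ is also located in $Y$. This contradicts
$k$-connectivity. Thus the network is strongly feasible.

Delete every relay with $r^\alpha<\gamma M/n$. Delete every relay with
$r^\alpha>M/\gamma$, using a minimum spanning tree of $P$ as its links.
Also delete a relay of level $j$ if $r\leq\ell_{j-1}$, if its disk leaves
its cell, or if its cell is neither dense nor sparse. Each of these three
events has probability $O(\gamma)$. The expected cost of all deletions is
$O(\gamma)\OPT$. Remaining ranges of different levels differ by a factor
greater than $1/\gamma$. Hence two remaining relays with ranges $r,r'$ at
distance $d$ have the same level and cell whenever
\begin{equation}\label{eq:same-cell}
 \gamma\max\{r,r'\}<d\leq\min\{r,r'\}.
\end{equation}

We now move all remaining relays at once. Let a relay have range $r$ and
lie in site $\sigma$ of cell $Q$. Round $(1+3\gamma)r$ up to a multiple of
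$\delta$ to get its new range. Add a tree of links on the locations within
$\gamma r$ of the relay. These include $z_\sigma$.
\begin{itemize}
\item If $Q$ is dense, move the relay to $z_\sigma$ and give its station
the new range too.
\item If $Q$ is sparse, move the relay to $z_{\sigma'}$, where $\sigma'$
is the matching site in the selected cell of the same type. Lower the
range of its station to $2\gamma r$. Add as links a cheapest
$z_\sigma z_{\sigma'}$-path in $H$ and the stars at all locations of $Q$.
These cost $O(\Delta)$, since each location $x$ is incident to an edge of
$H$ of length at least $d(x)$.
\end{itemize}
Multiply the ranges of all other stations by $1+3\gamma$. The links added
for a relay cost $O(\gamma)r^\alpha$ and connect its old and new locations.

To check strong feasibility, take a new cut $(Y,\Gamma)$. Obtain
$\Gamma^+$ from $\Gamma$ by adding every relay that has an added link
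leaving $Y$. Relays outside $\Gamma^+$ stayed on their sides. If two of
them were adjacent across $Y$, they satisfy~\eqref{eq:same-cell}. They
were then moved by the same translation, up to an error of $\sqrt2\delta$
each, and would still be adjacent. So $(Y,\Gamma^+)$ is an old cut, and
its value is no larger. This settles the case in which $Y$ holds at least
$k$ stations.

Suppose $Y$ holds fewer, and the new cut isolates a station $v$. We show
that the old cut does too. Otherwise $v$ was adjacent to a relay
$t\notin\Gamma^+$ outside $Y$, at a distance $d>\gamma r_t$. If the cell
of $t$ is sparse, the links of $t$ include the star at the location of
$v$. Then $Y$ contains a hub, which is impossible. If the cell is dense,
the new distance is at most $(1+2\gamma)d$. The two are still adjacent
unless the range of $v$ was lowered and $d>\gamma r_v$. In that case
\eqref{eq:same-cell} puts $t$ in the sparse cell of the relay of $v$,
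which is again impossible.

Next, at each site of each level keep only $k$ relays of largest range.
This needs no links. Indeed, a cut of value below $k$ omits one of these
$k$ from $\Gamma$, so restoring a smaller relay at the same location
changes neither the cut nor the isolated stations.

It remains to assign sponsors. We first do so separately at each level.
A relay in a dense cell takes its own station. Consider a relay at a
location $z$ of a sparse cell. Its original range exceeded $2\delta$, so
$H$ has a path from $z$ to a location more than $\delta$ away. Within
distance $\delta$ of $z$, the steps of this path are shorter than
$\gamma\delta$ and the hubs have radius $O(\gamma\delta)$. For small
$\gamma$ we thus find $49$ disjoint hubs within $\delta$ of $z$. Their
stations can be taken only by relays within $3\delta$ of $z$, and this
level has at most $49k$ of those. So we can greedily assign a different
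station within distance $\delta$ to each relay in a sparse cell.

Finally, each station keeps its assigned relay of highest level and raises
its range to that of the relay if necessary. Delete its other assigned
relays. Their ranges decrease geometrically, so this costs $O(\gamma)$
times the weight of the kept relay. The total power is
$(1+O(\gamma))\OPT$. A candidate that is not wide lies in a dense cell and
its site has only one location, which gives (iii).
\end{proof}

\section{A decomposition of logarithmic width}\label{sec:width}
For each location $x$ take a {\bf hub disk}, centered at $x$, of radius
$\Theta(d(x))$, and containing $\hub(x)$. These disks have total weight
$O(M)$. In this section a {\em disk} is a candidate or a hub disk. By
Lemma~\ref{lem:weight}, there is a bound $W=\Theta_\gamma(M\log n)$ that
the total weight of the disks satisfies with probability at least $0.9$.
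Assume that it does.

We need two known results. By Marx et al.~\cite{MMNT}, for any $T$ the
vertices of a planar graph can be partitioned in polynomial time into $T$
sets, such that contracting all edges induced by any one set leaves
treewidth $O(T)$. By Bouchitt\'e and Todinca~\cite{BT}, if $\Omega$ is a
maximal clique of a minimal triangulation of a graph $G$, then any two
vertices of $\Omega$ that are nonadjacent in $G$ lie in a minimal
separator $S\subs\Omega$ of $G$. Here a triangulation is a chordal
supergraph, and $S$ is a minimal separator if $G-S$ has two components
whose neighborhood is $S$.

\begin{lemma}\label{lem:width}
In randomized polynomial time one can discard some disks, buy some edges
of $H$, partition $P$ into classes, and find a set $F$ of links, as follows.
\begin{enumerate}
\item The expected cost of $F$ is $O(\gamma M)$. Each class lies in one
component of $F$, and the ends of a bought edge lie in one class.
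\item Outside a fixed set of total weight at most $\gamma M$, each
candidate is discarded with probability at most $\gamma$.
\item Each class either contains a hub and is called {\bf large}, or is a
single location whose hub disk is retained.
\item Call the retained disks, the large classes, and the unbought edges
{\bf labels}. There is a tree of polynomially many bags, each with
$O_\gamma(\log n)$ labels, in which every label occupies a subtree. For
each location $x$, some bag contains all retained disks containing $x$,
all unbought edges at $x$, and the class of $x$ if it is large.
\end{enumerate}
\end{lemma}
\begin{proof}
Discard the hub disks of weight below $\gamma M/n$. The remaining radii
fall into $O_\gamma(\log n)$ intervals $[t,2t]$. For each interval, a
region of diameter $O(t)$ meets $O_\gamma(1)$ of its disks. In particular,
every point is in $O_\gamma(\log n)$ disks. Enlarge the radii slightly,
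without covering more locations, so that no boundary circle passes through
a location and there are no tangencies or triple crossings. A circle that
does not cross $H$ encloses all of $P$. Set these $O_\gamma(\log n)$ disks
aside and put them in every bag.

An {\em object} is a circle or an edge of $H$. Its size is its radius or
length, and its weight is the $\alpha$-th power of its size. By
Lemma~\ref{lem:spanner}(ii) and the bound above, a circle of radius $r$ is
crossed by $O_\gamma(1+r/t)$ objects with size in $[t,2t]$. By
Lemma~\ref{lem:spanner}(i), a circle can cross an edge only within its
radius of an end. So an edge is crossed by $O_\gamma(1)$ circles with
radius in $[t,2t]$.

\smallskip\noindent{\em A planar graph.}
An object is {\em small} for a circle of radius $r$ if it crosses the
circle and has size below $r/m$. These objects have total weight
$O_\gamma(r^\alpha m^{1-\alpha})=O_\gamma(r^\alpha/m)$. Discard every
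circle and buy every edge that is small for some circle. Choose
$m=\Theta_\gamma(\log n)$ so large that the total weight $O_\gamma(W/m)$
involved is at most $\gamma M$.

A remaining circle has $O_\gamma(m)$ crossings with remaining circles and
with edges that are not small for it. Split it at these crossings and at
$O(m)$ other generic points into open arcs of length at most $r/m$. Form
the plane graph drawn by $H$ and the remaining circles, with vertices at
the locations and crossings. Contract the vertices on each open arc into
one {\em arc vertex}. The resulting graph $G$ is planar and connected.
Each circle has $O_\gamma(m)$ vertices in $G$, and each edge of $H$ becomes
a walk with $O_\gamma(\log n)$ vertices.

Give each vertex $w$ on a circle a size $\tau(w)$. This is $r/m$ for an arc
vertex, and the smaller of the two object sizes for a crossing. Charging
each crossing to the larger object gives
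$\sum_w\tau(w)^\alpha=O_\gamma(W)$. Choose a location $\pi(w)$ within
$O(\tau(w))$ of $w$. If an edge of $H$ passes through $w$, take its nearer
end, using Lemma~\ref{lem:spanner}(i). Otherwise take the center of the
smaller circle. The gaps between consecutive vertices of a circle have
total length $O(r)$. Therefore
\begin{equation}\label{eq:anchors}
 \sum_{ww'}|\pi(w)\pi(w')|^\alpha=O_\gamma(W),
\end{equation}
where the sum is over consecutive vertices on all circles.

\smallskip\noindent{\em The classes.}
Apply the theorem of Marx et al.\ to $G$ with $T=\Theta_\gamma(\log n)$,
and choose one of the $T$ sets $Z$ uniformly. Let $G'$ result from
contracting the edges induced by $Z$. Discard every circle meeting $Z$
and buy every edge of $H$ whose walk meets $Z$. If $T$ is a large enough
multiple of $m$, each of these events has probability at most $\gamma$.
This proves (ii).

For each location $x$ that is an end of an edge bought so far, or whose hub
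disk is discarded, also buy cheapest paths in $H$ from $x$ to the members
of its hub. These cost $O(d(x)^\alpha)$. The expected cost of all bought
edges is $O(\gamma M)$. Consider the union of their walks in $G'$. The
locations on each component of this union form a large class, and all other
locations form singletons. This gives (iii).

Put the bought edges in $F$. For each arc vertex add a tree on the ends of
the edges through it, at cost $O((r/m)^\alpha)$. Also add $\pi(w)\pi(w')$
whenever $w,w'\in Z$ are consecutive on a circle. By~\eqref{eq:anchors},
these additions have expected cost $O_\gamma(W/m+W/T)$, which is at most
$\gamma M$ for large enough $m$ and $T$. Set $\pi(x)=x$ for locations. If a
bought edge passes through $w$, then $F$ connects its ends to $\pi(w)$. It
follows that $F$ connects $\pi(w)$ and $\pi(w')$ for every edge $ww'$ of
$G$ induced by $Z$. Hence bought edges whose walks meet in $G'$ lie in one
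component of $F$. This proves (i).

\smallskip\noindent{\em The bags.}
Compute a tree decomposition of the planar graph $G'$ of width
$O(T)$~\cite{ST}. Reduce the corresponding triangulation to a minimal one,
and take a tree decomposition whose bags are its maximal cliques.

Assign each label a connected region of $G'$. An unbought edge gets its
walk, and a large class gets its component of bought walks. Every vertex is
in $O(1)$ of these regions, since unbought edges avoid $Z$ and the arc
vertices. A retained circle has a connected vertex set $C$ in $G'$. Every
other vertex lies inside or outside the circle, and no edge joins the two
kinds. The region of this disk is $C$ together with the inside vertices.
Give a bag all labels whose regions meet it. Only the bound on the number
of disk labels remains to be checked.

Each vertex lies on at most two retained circles. Suppose a bag $\Omega$
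avoids $C$ but has an inside vertex $u$ and an outside vertex $v$. These are
nonadjacent, so they lie in a minimal separator $S\subs\Omega$. Two
different components of $G'-S$ then contain the interior of a $uv$-path,
and both must meet $C$. But $C$ is connected and avoids $S$, a
contradiction. Thus every other disk labeling $\Omega$ contains all of
$\Omega$, and there are $O_\gamma(\log n)$ such disks.
\end{proof}

\section{Choosing the ranges}\label{sec:algorithm}

\subsection{Plans}
We count relays and links in bundles of size $b$, and require $\kappa$
bundles, where
\[
 b=1+\lfloor\gamma kM/W\rfloor,\qquad
 \kappa=\lceil k/b\rceil=O_\gamma(\min\{k,\log n\}).
\]
A {\bf plan} specifies a number $\mu_a\in\{0,\ldots,k\}$ of relays for each
retained candidate $a$, and a number $\nu_e\in\{0,\ldots,\kappa\}$ of link
bundles for each unbought edge $e$. At each location $x$ it specifies a base
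range $q_x\in\{|xy|:y\in P\}$. For each retained candidate $a$ centered
within $2\delta$ of $x$, it also specifies the number $m_{xa}$ of stations
at $x$ that sponsor a relay of $a$. We require $\sum_xm_{xa}=\mu_a$, and
$\sum_am_{xa}$ may not exceed the number of stations at $x$.

A station at $x$ gets range $q_x$, raised to the radius of its sponsored
relay if that is larger. This defines the power of the plan. Its link cost
is $b\sum_e\nu_ec(e)$.

A plan defines a digraph $D$. It has a root $o$, a sink for each location,
and $\kappa$ {\em hub nodes} for each class. It also has
$\lceil\mu_a/b\rceil$ {\em relay nodes} with the center and radius of each
candidate $a$, and $\nu_e$ {\em link nodes} for each direction of each
unbought edge $e$. Let $R(x)$ be the class of $x$ if that class is large,
and $\hub(x)$ otherwise. The {\bf inputs} of a location $y$ are the relay
nodes at $y$, the link nodes directed to $y$, the hub nodes of its class if
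the class is large, and $o$ if $y=s$. The arcs of $D$ go:
\begin{itemize}
\item in both directions between adjacent relay nodes;
\item to the sink of $x$ from each relay node adjacent to a station of
range $q_x$ at $x$;
\item from each input of $y$ to the relay nodes at $y$, the sink of $y$,
and the hub nodes of the class of each $x$ with $y\in R(x)$;
\item from the hub nodes of the class of $x$ to the link nodes directed
from $x$ and to the relay nodes of wide candidates centered at $x$.
\end{itemize}
Loops are omitted. The plan is {\bf valid} if, after removing any set of
fewer than $\kappa$ nodes other than $o$, the root reaches every remaining
node.

\begin{lemma}\label{lem:complete}
There is a valid plan of power $(1+O(\gamma))\OPT$ and expected link cost
$O(\gamma)\OPT$.
\end{lemma}
\begin{proof}
Take the network of Lemma~\ref{lem:structure} and delete the relays of
discarded candidates. By Lemmas~\ref{lem:lower} and~\ref{lem:width}(ii) the
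expected cost is $O(\gamma)\OPT$. Replace every link by a cheapest path in
$H$. The network is still strongly feasible. Read off $\mu_a$ and $m_{xa}$.
Let $q_x$ be the least station range at $x$, rounded down to a distance
$|xy|$. If $e$ carries $h$ links, set
$\nu_e=\min\{\kappa,\lceil h/b\rceil\}$. Rounding adds link cost at most
$(b-1)c(H)=O(\gamma kM)$.

Remove at most $\kappa-1$ nodes from $D$, and suppose a remaining node is
not reached. Every class still has a hub node. Let $Y$ be the set of
locations with no reached input. Then $s\notin Y$, and $Y$ splits no class.
A remaining relay node is reached exactly when it is located outside $Y$.
Let $\Gamma$ consist of the relays of those candidates whose nodes were all
removed. Then $(Y,\Gamma)$ is a cut. If $xy$ is an edge of $H$ with
$x\notin Y$ and $y\in Y$, then it is unbought and a hub node of the class of
$x$ is reached. So all link nodes from $x$ to $y$ were removed. The value of
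the cut is thus at most $b(\kappa-1)<k$.

If a remaining hub node is not reached, then $Y$ contains some $R(x)$ and
holds more than $k$ stations. The same follows if a remaining link node or
wide relay node is not reached, since hub nodes have arcs to it. If a sink
is not reached, the cut isolates a station of least range at that location.
If another relay node is not reached, the cut isolates the station given by
Lemma~\ref{lem:structure}(iii). Each case contradicts strong feasibility.
\end{proof}

\begin{lemma}\label{lem:sound}
A valid plan of power $p$ and link cost $w$ gives, in polynomial time, a
feasible range assignment of power at most
$(1+O(\gamma))p+C_0w+O(kc(F)+\gamma\OPT)$, where $C_0=O(1)$.
\end{lemma}
\begin{proof}
Form a network with the ranges of the plan, $b\lceil\mu_a/b\rceil$ relays of
each candidate $a$, and $b\nu_e$ links on each unbought edge $e$. For each
of these links add the stars at both ends. For each relay of a wide
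candidate add the star at its center, at cost $O(\delta^\alpha)$. Finally
add $k$ copies of $F$.

Suppose a cut $(Y,\Gamma)$ of value below $k$ isolates a station. Then $Y$
splits no class. We may assume that $\Gamma$ contains all or none of the
relays of each candidate. Indeed, if it omits one, it may omit all. Remove
from $D$ the relay nodes corresponding to $\Gamma$. For each $x$ with
$R(x)\not\subs Y$, also remove the link nodes directed from $x$ into $Y$,
and the wide relay nodes at $x$ if $x\in Y$. Each removed node accounts for
$b$ separate units of the value. These are relays in $\Gamma$, links from
$x\notin Y$ into $Y$, or links of stars at $x\in Y$. So fewer than $\kappa$
nodes are removed.

Consider the remaining relay nodes in $Y$, the remaining link nodes directed
into $Y$, the hub nodes of classes with $R(x)\subs Y$, and the sink at the
isolated station. This set contains every remaining input of a location in
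$Y$. By the definition of $D$, no arc enters it from another remaining
node. It does not contain $o$, contrary to validity.

The network is therefore feasible. Delete the at most $b-1$ unsponsored
relays of each candidate. These deletions and the stars of the deleted
relays cost $O((b-1)W)=O(\gamma kM)$. Now apply Lemma~\ref{lem:realize}.
\end{proof}

\subsection{A determinant for validity}
Give each node $u\neq o$ a vector $g_u$ of $\kappa$ indeterminates, and each
arc $uv$ with $u\neq o$ a vector $h_{uv}$ of $\kappa$ indeterminates. Let
$\zeta$ be another indeterminate. Define a square matrix $L$, acting on
families $f=(f_v:v\neq o)$ of vectors of length $\kappa$, by
\begin{equation}\label{eq:matrix}
 (Lf)_v=\zeta\,\mathbf 1_{ov\in D}\,f_v
       +\sum_{uv\in D,\ u\neq o}h_{uv}\,g_u^{\mathsf T}(f_v-f_u).
\end{equation}

\begin{lemma}\label{lem:determinant}
The plan is valid if and only if $\det L$ is a nonzero polynomial.
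\end{lemma}
\begin{proof}
Suppose that removing a set $\Gamma$ of fewer than $\kappa$ nodes leaves a
nonempty set $B$ unreached. The rows of $B$ depend only on the vectors $f_v$
for $v\in B$ and the scalars $g_u^{\mathsf T}f_u$ for $u\in\Gamma$. They
vanish when all the vectors are equal. Their rank is thus at most
$\kappa|B|+|\Gamma|-\kappa<\kappa|B|$, and $\det L=0$.

Conversely, suppose the plan is valid. Let $N$ be the out-neighbors of $o$
and $U$ the other nonroot nodes. The coefficient of $\zeta^{\kappa|N|}$ in
$\det L$ is the determinant of the principal submatrix $L_U$. We choose real
values that make $L_U$ nonsingular.

Give the nodes of $N$ distinct vectors $g_u$ of the form
$(1,t,\ldots,t^{\kappa-1})$. Take nonnegative arc weights with
$\sum_u\lambda_{uv}=1$ for each $v\in U$, and solve
\begin{equation}\label{eq:average}
 g_v=\sum_{u:\,uv\in D}\lambda_{uv}g_u\qquad(v\in U).
\end{equation}
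This system is nonsingular when $N$ reaches all of $U$ by arcs of positive
weight. Fix $v\in U$. By Menger's theorem there are $\kappa$ disjoint paths
from $N$ to in-neighbors of $v$, each meeting $N$ only at its first node.
Extend them to a directed forest rooted at $N$ and spanning $U$. If $\lambda$
is the indicator of this forest, the ends of the paths receive $\kappa$
independent vectors. Their determinant is thus a nonzero rational function
of $\lambda$. For generic positive $\lambda$, the vectors at the
in-neighbors of every $v\in U$ span $\mathbb R^\kappa$. Fix such a
$\lambda$. Every $g_v$ has first coordinate one.

Let $G_v$ have rows $g_u^{\mathsf T}$ for the in-neighbors $u$ of $v$, let
$\lambda_v$ be the vector of their weights, and let $J_v$ be a left inverse
of $G_v$. Take the vectors $h_{uv}$ to be the columns of
\[
 H_v=J_v+e_1(\lambda_v^{\mathsf T}-g_v^{\mathsf T}J_v),
\]
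where $e_1$ is the first unit vector. Then $H_vG_v=I$ and
$g_v^{\mathsf T}H_v=\lambda_v^{\mathsf T}$. Suppose $L_Uf=0$. Extend $f$ by
zero on $N$ and put $\phi_u=g_u^{\mathsf T}f_u$. For $v\in U$,
\eqref{eq:matrix} gives $f_v=\sum_uh_{uv}\phi_u$, and hence
$\phi_v=\sum_u\lambda_{uv}\phi_u$. As~\eqref{eq:average} is nonsingular,
$\phi=0$ and so $f=0$.
\end{proof}

\subsection{The algorithm}

\begin{lemma}\label{lem:dp}
A valid plan minimizing $p+C_0w$ up to an additive $O(\gamma M)$ can be
found with probability at least $0.9$ in time
$n^{O_\gamma(\kappa^2+\log k)}$.
\end{lemma}
\begin{proof}
The objective has one term per location and one per unbought edge. Round
each term up to a multiple of $\gamma M/n$ and measure it in this unit. The
resulting costs are polynomially bounded integers. Use a common node set for
all plans by giving each absent node an arc from $o$ and no other arcs.

Introduce a separate indeterminate for each value of each $\mu_a$ and
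$\nu_e$, and for each choice $(q_x,(m_{xa})_a)$ at each location. The
{\em tag} of a plan is the product of the indeterminates of its choices. By
Lemma~\ref{lem:determinant}, the coefficient of $X^j$ in
\begin{equation}\label{eq:generating}
 \sum_{\text{plans}}X^{\text{cost}}\cdot\text{tag}\cdot\det L
\end{equation}
is nonzero exactly when some valid plan has cost $j$. Substitute random
integers for all indeterminates except $X$. The degrees are polynomial, so
by the Schwartz--Zippel lemma a polynomial range preserves all nonzero
coefficients with high probability. All numbers below have polynomial bit
length.

To evaluate~\eqref{eq:generating}, take anticommuting generators
$\bar\theta_i,\theta_i$ for every row of $L$. By the Leibniz formula,
$\det L$ is the coefficient of $\prod_i\bar\theta_i\theta_i$ in
\begin{equation}\label{eq:exterior}
 \prod_{i,j}\ \prod_{\xi}(1+\xi\,\bar\theta_i\theta_j),
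\end{equation}
where $\xi$ runs over the summands of $L_{ij}$ in~\eqref{eq:matrix}. These
factors commute, and each belongs to one arc of $D$. To enforce
$\sum_xm_{xa}=\mu_a$, use a commuting variable $y_a$ with $y_a^{k+1}=0$.

Every nonroot node other than a sink belongs to a label. This is its
candidate, its edge, its large class, or the hub disk of its singleton
class. A label has at most $2\kappa$ nodes and hence $O(\kappa^2)$
generators. Each arc listed in the definition of $D$ can be assigned to a
location $x$ so that it involves only $o$, the sink of $x$, and labels in
the bag for $x$ given by Lemma~\ref{lem:width}(iv). For two adjacent relay
nodes use the center of either one, since both disks contain it. For an arc
from an input of $y$, use $y$. For the other arcs use the location $x$ in
their definition.

Process the tree of bags from the leaves. For each assignment to the
variables $\mu_a,\nu_e$ of a bag, store an element of the algebra generated
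by $X$ and by the generators and variables $y_a$ of its labels. Multiply
the elements obtained from the children. At the bag for $x$, also multiply
by a sum over the choices at $x$. The summand is the product of the tag, the
power of $X$, the monomial $\prod_ay_a^{m_{xa}}$, and the factors
of~\eqref{eq:exterior} assigned to $x$. Then extract the coefficient of the
product of the pairs $\bar\theta_i\theta_i$ of the sink.

When a label leaves the bags, multiply by its tag and cost term, if any, and
by the factors of its absent nodes. Extract the coefficient of its pairs
$\bar\theta_i\theta_i$, and of $y_a^{\mu_a}$ if it is a candidate $a$. Then
sum over the values of its variable. No later factor involves this label,
and the extracted products have even degree. So the final result
is~\eqref{eq:generating}.

A table has $n^{O(1)}2^{O_\gamma(\kappa^2\log n)}(k+1)^{O_\gamma(\log n)}$
coefficients, and this also bounds the number of choices at a location. Each
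step takes time polynomial in this bound. Find the least $j$ with a nonzero
coefficient. Recover a plan by binary search on each choice in turn, which
takes polynomially many further evaluations.
\end{proof}

\begin{algorithm}[ht]
\caption{{\sc Euclidean Min-Power $k$-Connected Subgraph}}\label{alg:main}
Move the stations to locations as in Lemma~\ref{lem:snap}\;
\eIf{$|P|<1/\gamma$}{
 Find optimal ranges by enumeration\;
}{
 Build $H$ and sample the candidates, failing if the disks weigh more than $W$\;
 Compute the classes and bags of Lemma~\ref{lem:width}\;
 Find a plan by Lemma~\ref{lem:dp} and turn it into ranges by Lemma~\ref{lem:sound}\;
}
Return the ranges multiplied by $1/(1-3\beta)$\;
\end{algorithm}

\paragraph{Running time.}
All steps of Algorithm~\ref{alg:main} other than the search for a plan take
polynomial time. Both $\kappa$ and $\log k$ are
$O_\gamma(\min\{k,\log n\})$. By Lemma~\ref{lem:dp}, the total time is
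$n^{O_\gamma(\min\{k,\log n\}^2)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The disks weigh at most $W$ with probability at least $0.9$. By Markov's
inequality and Lemmas~\ref{lem:lower}, \ref{lem:width},
and~\ref{lem:complete}, outside a further event of probability $0.1$ we have
$kc(F)=O(\gamma)\OPT$ and a valid plan with
$p+C_0w\leq(1+O(\gamma))\OPT$. Lemma~\ref{lem:dp} finds such a plan with
probability at least $0.9$. Lemma~\ref{lem:sound} turns it into a feasible
assignment of power $(1+O(\gamma))\OPT$ for the moved instance.

By Lemma~\ref{lem:snap}, the returned ranges are feasible for the original
instance, and their power is at most $(1+O(\gamma))(1-3\beta)^{-2\alpha}$
times its optimum. This is at most $1+\epsilon$ for sufficiently small
$\gamma$, depending only on $\alpha$ and $\epsilon$.
\end{proof}

\paragraph{Use of AI.}
This paper, including its proofs, was written by a large language model.

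\end{document}
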